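\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\tD}{\widetilde D}
\newcommand{\td}{\widetilde\delta}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}
\title{\Large A Near-Linear Algorithm for Planar Multicommodity Flow\\ with Demands on Two Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an undirected $n$-vertex planar graph with edge capacities, two of its faces, and $k$ demands, each with both ends on one of these faces. Okamura proved that the demands can be routed if and only if no cut is overloaded. The best algorithm known to us, due to Suzuki, Nishizeki and Saito (1989), takes $O(n^2+kn)$ time. We give a deterministic algorithm that takes $O(n\log k+k\log^2k)$ time. It returns an overloaded cut or an exact multiflow, stored so that the flow of any commodity on any edge can be read in $O(\log k)$ time. The multiflow is integral for Eulerian instances, which gives edge-disjoint paths in $O(n\log^2 n)$ time.

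The algorithm first divides the capacities between the two faces, by a divide-and-conquer search over dual distances. It then routes the demands of each face during a single tour around a spanning tree. For one face, the setting of Okamura and Seymour, the time is $O((n+k)\log k)$, improving on $O(kn)$. We also solve Frank's routing problem, in which vertices on the face may have the wrong parity, in near-linear time.
\end{abstract}

\section{Introduction}

In the multicommodity flow problem, we are given an undirected graph with edge capacities and $k$ commodities $(s_i,t_i,d_i)$. The task is to send $d_i$ units from $s_i$ to $t_i$ for all $i$ simultaneously, within the capacities. We study the case where the graph is planar, has one or two distinguished faces called \emph{holes}, and each commodity has both of its terminals on the same hole. With unit capacities and demands, an integral solution is a system of edge-disjoint paths.

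Three classical theorems describe when such instances are solvable; see \cite[Chapter~74]{Sch03}. For one hole, Okamura and Seymour \cite{OS81} showed that a solution exists whenever the capacity of every cut is at least the demand across it. If the instance is moreover Eulerian, there is an integral solution. Okamura \cite{Oka83} extended both statements to two holes. Frank \cite{Fra85} characterized integral solvability for one hole when the parity condition is imposed only on vertices off the hole.

\paragraph{Applications.} One-hole instances model wire routing in a region with pins on its boundary, and much of the algorithmic work on them comes from VLSI design \cite{BM86,WW95}. They include fractional routing on rings and in outerplanar graphs. They also serve as a building block in approximation algorithms for disjoint paths in general planar graphs \cite{CKS09}.

\paragraph{Previous Work.} We state bounds for simple graphs with $n$ vertices, and charge linear time for a planar shortest path computation \cite{HKRS97}. For one hole, algorithms based on dual shortest paths were given by Hassin \cite{Has84} and by Matsumoto, Nishizeki and Saito \cite{MNS85}; the latter runs in $O(n^2+kn)$ time. For Eulerian instances, Wagner and Weihe \cite{WW95} achieved $O(n)$ time with unit capacities, and Weihe \cite{Wei93} achieved $O(kn)$ time with general capacities.

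For two holes, Suzuki, Nishizeki and Saito \cite{SNS89} obtained $O(n^2+kn)$ time. For Frank's problem with unit capacities, Becker and Mehlhorn \cite{BM86} decide solvability in $O(bn)$ time, where $b$ is the number of vertices on the hole, and find the paths in $O(n^2)$ time. We know of no subquadratic algorithm for either of these two problems, even for deciding feasibility. With three holes the cut condition is no longer sufficient; a combinatorial algorithm of high polynomial degree appears in \cite{BK14}.

\paragraph{The Algorithm of Wagner and Weihe \cite{WW95}.} Their algorithm first re-pairs the terminals so that the pairs are nested like parentheses, and routes this easier instance. It then routes the true pairs inside the resulting directed graph, in the order of their sinks, by right-first search. The time is linear because each edge is used once. With general capacities, every commodity may visit most of the edges, so tracing commodities individually can cost $\Omega(kn)$. Our one-hole algorithm borrows the order of the sinks from \cite{WW95}, and its height function plays the role of their auxiliary instance. The difference is that it moves all commodities together.

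\paragraph{Our Contribution.} We give near-linear algorithms for all three theorems. They are deterministic, and only add, subtract, compare and halve capacities and demands.
\begin{itemize}
\item \underline{Two Holes:} In $O(n\log k+k\log^2k)$ time we find an overloaded cut or a multiflow, which is integral for Eulerian instances (Theorem~\ref{thm:main}). In particular, the edge-disjoint paths in Okamura's theorem can be listed in $O(n\log^2n)$ time.
\item \underline{One Hole:} Here the time is $O((n+k)\log k)$, for arbitrary capacities.
\item \underline{Odd Vertices on the Hole:} We solve Frank's problem, with arbitrary integer capacities and demands, in $O((n+k)\log^2(n+k))$ time (Theorem~\ref{thm:odd}).
\end{itemize}
Every multiflow of an instance may have $\Omega(kn)$ nonzero values, so near-linear time requires a compressed output. Ours returns any value in $O(\log k)$ time, and lists all nonzero values in time proportional to their number. The correctness proofs do not assume the three theorems.

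\section{Preliminaries}\label{sec:prelim}

The input graph $G=(V,E)$ is connected, undirected and embedded in the plane. It may have parallel edges, and has capacities $c(e)\ge0$. We assume $s_i\ne t_i$, $d_i>0$ and $k\ge2$, and put $N=|E|+k$. A \emph{multiflow} assigns to each commodity $i$ an $s_i$-to-$t_i$ flow of value $d_i$, so that the total flow on each edge $e$, over both directions, is at most $c(e)$. A set $X\subseteq V$ is an \emph{overloaded cut} if the capacity of the edges leaving it is less than the total demand of the commodities that it separates. Such a cut rules out a multiflow.

For integral $c$ and $d$, a vertex is \emph{even} if the capacities of its edges and the demands ending at it have an even sum, and \emph{odd} otherwise. The instance is \emph{Eulerian} if all vertices are even.

\paragraph{Legs and Gaps.} Every commodity is assigned to one hole containing its terminals, and holes without commodities are ignored. Place a new vertex in each hole. For every commodity $i$ of that hole, join the new vertex to $s_i$ and to $t_i$ by edges of capacity $d_i$, called the \emph{legs} of $i$. Let $G^+$ be the resulting plane graph. From now on, \emph{face} means a face of $G^+$. The legs divide each hole into faces that we call \emph{gaps}.

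Let $\Gamma$ be the dual of $G^+$, with capacities as edge lengths, and let $D(f,g)$ denote distance in $\Gamma$. We identify each edge with its dual. The gaps of a hole form a simple facial cycle of $\Gamma$. For gaps $a,a'$ of hole $j$, let $\delta_j(a,a')$ be the total demand of the commodities with exactly one leg between $a$ and $a'$. We drop the index $j$ when there is only one hole. The next two facts are standard, and are proved in Appendix~\ref{app}.

\begin{claim}\label{clm:cut}
Suppose we are given gaps $a,a'$ of hole $j$ with $D(a,a')<\delta_j(a,a')$, or gaps $a,a'$ of hole $1$ and $b,b'$ of hole $2$ with $D(a,b)+D(a',b')<\delta_1(a,a')+\delta_2(b,b')$. Then we can find an overloaded cut in $O(N)$ time.
\end{claim}

\begin{claim}\label{clm:parity}
If the capacities are integral and sum to an even number at each vertex of $G^+$, as they do for an Eulerian instance, then the faces have labels $\chi(f)\in\{0,1\}$ with the following properties modulo $2$. Every walk from $f$ to $g$ in $\Gamma$ has length $\chi(f)+\chi(g)$, and $\delta_j(a,a')\equiv\chi(a)+\chi(a')$.
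\end{claim}

\paragraph{Tools.} An array $A$ is \emph{Monge} if $A(x,y)+A(x',y')\le A(x,y')+A(x',y)$ for $x\le x'$ and $y\le y'$. A sum $\Phi$ of Monge arrays, each depending on two coordinates of a vector $z$, is \emph{submodular}: $\Phi(z\wedge z')+\Phi(z\vee z')\le\Phi(z)+\Phi(z')$, where $\wedge$ and $\vee$ are coordinatewise minimum and maximum. The SMAWK algorithm \cite{SMAWK} finds all row minima of an $m\times m'$ Monge array with $O(m+m')$ evaluations and time.

We use three results on plane graphs of size $N$ with non-negative lengths.
\begin{enumerate}
\item[(T1)] A shortest path tree can be computed in $O(N)$ time \cite{HKRS97}. By adding a source inside a hole, we can thus compute $\min_a(\pi(a)+D(a,f))$ for all $f$ in $O(N)$ time, for any real offsets $\pi$ on the gaps $a$ of that hole.
\item[(T2)] Given a facial cycle with $m$ vertices, $O(N\log m)$ preprocessing time and space suffice to report the distance from any of them to any vertex in $O(\log m)$ time \cite{DKPW22}.
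\item[(T3)] The vertices of a facial cycle, in order, have shortest path trees $T_1,\dots,T_m$, directed away from their roots, with $\sum_y|T_y\setminus T_{y-1}|=O(N)$ \cite{Kle05}.
\end{enumerate}

\section{High-Level Overview}

\paragraph{One hole.} If we sent every commodity along the boundary of the hole, from its first leg to its second, some load $B(a)$ would pass gap $a$. View this load as a stack of height $B(a)$. Extend the heights to all faces by letting them fall as steeply as the capacities allow. This takes one shortest path computation in $\Gamma$, and the edges outside the shortest path forest form a spanning tree $T$ of $G$.

We walk once around $T$, carrying part of the stack. At a non-tree edge, we send the top of what we carry ahead along that edge, and collect it when we reach the other end. Before going down a tree edge, we leave the bottom of what we carry behind, and collect it on the way back. The heights dictate all these amounts, so capacities are respected automatically. We keep what we carry sorted, with the commodities that end soonest on top. The only possible failure is that a commodity is left behind although its sink comes before we return. We show that this happens only if some cut is overloaded. The whole tour consists of $O(N)$ splits and merges of sorted lists.

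\paragraph{Two holes.} We reserve a region around each hole for its own commodities. The first region is a union of dual balls, with radius $p(a)$ around each gap $a$ of hole 1, and the second has radii $q(b)$ around the gaps of hole 2. The regions are large enough and do not overlap if
\begin{equation}\label{eq:radii}
p(a)+p(a')\ge\delta_1(a,a'),\qquad q(b)+q(b')\ge\delta_2(b,b'),\qquad p(a)+q(b)\le D(a,b)
\end{equation}
for all gaps $a,a'$ of hole 1 and $b,b'$ of hole 2. Eliminating $q$ leaves the condition $\delta_1(a,a')\le p(a)+p(a')\le W(a,a')$, where
\[
W(a,a')=\min_{b,b'}\big(D(a,b)+D(a',b')-\delta_2(b,b')\big).
\]
Both $W$ and $-\delta_1$ satisfy Monge inequalities, so this is a sandwich problem in the spirit of Frank's discrete separation theorem \cite{Fra82}. It has quadratically many constraints, but we show that a solution can be read off two diagonals of one Monge array. We compute these diagonals by divide-and-conquer, along the lines of Reif \cite{Rei83} and Aggarwal and Park \cite{AP88}, using (T2) for the distances.

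\section{The Routing Algorithm}\label{sec:alg}

\paragraph{Heights.} Suppose first that there is one hole, with $K$ legs. Number the legs $1,\dots,K$ in cyclic order, and let gap $a$ be the one following leg $a$. Commodity $i$ has legs $l_i<r_i$, which we may take to be at $s_i$ and $t_i$ respectively. It \emph{covers} the gaps $a$ with $l_i\le a<r_i$. Let $B(a)$ be the total demand covering $a$. Thus $B(a)=\delta(K,a)$ and $|B(a)-B(a')|\le\delta(a,a')$. The \emph{height} of a face $f$ is
\[
L(f)=\max_a\big(B(a)-D(a,f)\big).
\]
Heights on the two sides of an edge $e$ differ by at most $c(e)$. If $L(a')>B(a')$ for a gap $a'$, then the maximizing gap $a$ has $D(a,a')<\delta(a,a')$, and Claim~\ref{clm:cut} applies.

Otherwise, (T1) yields a spanning forest $F$ of $\Gamma$ whose roots are exactly the gaps, with $L(g)=L(f)-c(e)$ whenever an edge $e$ of $F$ joins a parent $f$ to a child $g$. Let $h(f)\in\{1,\dots,K\}$ be the root of $f$. Identifying the gaps turns $F$ into a spanning tree of the dual of $G$. Hence the edges of $G$ outside $F$ form a spanning tree $T$ of $G$. We root $T$ at the end of leg 1.

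\paragraph{The Tour.} Follow the boundary of a thin neighborhood of $T$, starting just before leg 1 and meeting the legs in increasing order. A \emph{position} of this tour is a corner of $G^+$ at a vertex $v$ of $G$. We write it as $(v,f)$, where $f$ is the face containing the corner. A \emph{step} either moves along an edge of $T$ and keeps the face, or crosses a leg or a non-tree edge and keeps the vertex.

Each leg is crossed once, and each non-tree edge is crossed once near each end. Outside the neighborhood of $T$, the non-tree edges are disjoint chords of a disk. So, from the first step on, the faces are visited in a depth-first traversal of the trees of $F$, in the order $1,\dots,K$ of their roots. The first crossing of a non-tree edge leads from parent to child in $F$, and the second leads back.

The tour goes down each edge $e$ of $T$ in some face $f_e$, and later comes up in some face $g_e$. In between, we say that it is \emph{below} $e$. There, every face $f$ visited has $h(f_e)\le h(f)\le h(g_e)$. Put
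\[
\lambda(e)=\tfrac12\big(L(f_e)+L(g_e)-c(e)\big)\ \le\ \min\{L(f_e),L(g_e)\}.
\]
Let $\omega(v)$ be the maximum of $0$ and the values $\lambda(e)$ on the path in $T$ from the root to $v$.

\paragraph{The Stack.} At position $(v,f)$, the \emph{stack} is a labeling of the real interval $[0,B(h(f)))$ by commodities, made up of finitely many half-open intervals of constant label. Points of the stack are called \emph{levels}, and the levels in $[\omega(v),L(f))$ are \emph{active}. An interval $[x,y)$ with $x\ge y$ is empty. To \emph{send} an interval along an edge means to give each commodity, on that edge, as much flow as the measure of its label in the interval. Sending does not alter the stack. Algorithm~\ref{alg:one} gives the procedure.

\begin{algorithm}[ht]
Compute $L$; \textbf{if} $L(a)>B(a)$ for some gap $a$, \textbf{return} an overloaded cut\;
Compute $F$, $T$, $\lambda$ and $\omega$, and start with an empty stack\;
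\ForEach{step of the tour, from $(v,f)$ to $(v',f')$}{
  \uIf{it goes down a tree edge $e$}{
    \If{some level in $[0,\lambda(e))$ has a label $i$ with $r_i\le h(g_e)$\label{ln:test}}{
      find a gap $a$ with $D(a,h(g_e))<\delta(a,h(g_e))$ and \textbf{return} an overloaded cut\;}
    send $[\omega(v'),L(f))$ along $e$ from $v$ to $v'$\;}
  \uElseIf{it goes up a tree edge $e$}{send $[\omega(v),L(f))$ along $e$ from $v$ to $v'$\;}
  \uElseIf{it crosses a non-tree edge $e$ for the first time}{send $[\max\{\omega(v),L(f')\},L(f))$ along $e$, away from $v$\;}
  \uElseIf{it crosses leg $l_i$}{add an interval of length $d_i$ and label $i$ on top of the stack\;}
  \ElseIf{it crosses leg $r_i$}{remove an interval of length $d_i$ from the top of the stack\;}
  Sort the labels in $[\omega(v'),L(f'))$ so that labels $i$ with smaller $r_i$ lie higher\;
}
\caption{\textsc{OneHole}. The tour \emph{fails} at $e$ if the condition in Line~\ref{ln:test} holds.}\label{alg:one}
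\end{algorithm}

\paragraph{Two Holes.} Let the holes have $K$ and $K'$ gaps. We index these by integers modulo $K$ and $K'$, increasing in the same direction around the annulus between the holes. Algorithm~\ref{alg:two} solves \eqref{eq:radii} and divides the capacities. It never writes down the arrays $W$ and $C$; Lemma~\ref{lem:search} computes the few entries that it needs.

\begin{algorithm}[ht]
Run \textsc{OneHole} on the commodities of each hole alone; \textbf{return} any cut found\label{ln:alone}\;
Find $0\le x_0<K$ and $x_0\le x_1<x_0+K$ minimizing $\eta=W(x_0,x_1)-\delta_1(x_0,x_1)$\label{ln:min}\;
\lIf{$\eta<0$}{\textbf{return} an overloaded cut, using Claim~\ref{clm:cut}}
Let $I=\{x_0,\dots,x_1\}$, $J=\{x_1,\dots,x_0+K\}$, and for $x,u\in I$ let $C(x,u)=\min_{x'\in J}\big(W(x,x')-\delta_1(u,x')\big)$\;
$\alpha(x)\gets\sum_{z=x_0+1}^{x}\big(C(z,z-1)-C(z,z)\big)$ for $x\in I$\label{ln:alpha}\;
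$\beta(x')\gets\max_{u\in I}\big(\delta_1(u,x')-\alpha(u)\big)$ for $x'\in J$\label{ln:beta}\;
$\tau\gets\beta(x_0+K)/2$; \ $p\gets\alpha+\tau$ on $I$; \ $p\gets\beta-\tau$ on $J$\;
$q(b)\gets\min_a\big(D(a,b)-p(a)\big)$ for each gap $b$ of hole 2\;
$H_1(f)\gets\max\{0,\max_a(p(a)-D(a,f))\}$; \ $H_2(f)\gets\max\{0,\max_b(q(b)-D(b,f))\}$\;
\For{$j=1,2$}{
  $c_j(e)\gets\min\{c(e),H_j(f)+H_j(g)\}$ for each edge $e$ of $G^+$, between faces $f$ and $g$\;
  Run \textsc{OneHole} on $G$ with capacities $c_j$ and the commodities of hole $j$\label{ln:final}\;}
\caption{\textsc{TwoHoles}.}\label{alg:two}
\end{algorithm}

\section{Analysis}

This section establishes our main theorem.

\begin{theorem}\label{thm:main}
For an instance with two holes, we can find an overloaded cut or a multiflow in $O(N\log k+k\log^2k)$ time and $O(N\log k)$ space. For one hole, the time is $O(N\log k)$. The flow of any commodity on any edge can then be reported in $O(\log k)$ time, and the nonzero flows on an edge can be listed in constant time each. If the instance is Eulerian, the multiflow is integral.
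\end{theorem}

Doubling an integral instance makes it Eulerian, so every feasible integral instance gets a half-integral multiflow. For an Eulerian instance with unit capacities and demands, the multiflow has at most $|E|$ nonzero values, and following them gives edge-disjoint paths in linear time.

\paragraph{Correctness for One Hole.} We begin by checking that commodities leave the stack at their sinks.

\begin{claim}\label{clm:stack}
As long as the tour has not failed, the following hold.
\begin{enumerate}
\item[(i)] While the tour is below a tree edge $e$, the levels in $[0,\lambda(e))$ are untouched.
\item[(ii)] The interval removed at leg $r_i$ has label $i$. Hence, at position $(v,f)$, the stack holds exactly $d_i$ of each commodity $i$ covering $h(f)$.
\end{enumerate}
\end{claim}
\begin{proof}
We use induction on the steps. Below $e$ we have $\omega(v)\ge\lambda(e)$, so sorting preserves (i), and so does adding an interval on top. Suppose that leg $r_i$ is crossed at $v$. Each edge $e$ on the root path of $v$ has $h(g_e)\ge r_i$. Since the tour did not fail at $e$, (i) shows that no level below $\lambda(e)$ has label $i$. So no level below $\omega(v)$ has label $i$. The current face is a gap $a$, and $L(a)=B(a)$, so all other levels are active and sorted. Among the commodities on the stack, $i$ has the smallest $r_i$. It therefore occupies the top, and its removal does not affect $[0,\omega(v))$.
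\end{proof}

\begin{lemma}\label{lem:flow}
If the tour never fails, Algorithm~\ref{alg:one} produces a multiflow. It is integral if the instance is Eulerian.
\end{lemma}
\begin{proof}
A non-tree edge $e$ carries at most $L(f)-L(f')=c(e)$. A tree edge $e$ carries at most $(L(f_e)-\lambda(e))+(L(g_e)-\lambda(e))=c(e)$.

For flow conservation, regard the contents of the active levels as located at the current vertex. By Claim~\ref{clm:stack}, commodity $i$ joins the active levels at $s_i$ and leaves them at $t_i$. The remaining steps come in pairs.

Consider the two steps along a tree edge $e$ with upper end $v$ and lower end $v'$. In each, the interval sent is precisely the one active at $v'$. The other levels active at $v$ are $[\omega(v),\omega(v'))$ in both steps, since this interval is empty unless $\omega(v')=\lambda(e)\le\min\{L(f_e),L(g_e)\}$. Their contents wait at $v$, and are unchanged by Claim~\ref{clm:stack}.

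Now consider the two crossings, at $v$ and later at $v''$, of a non-tree edge between a face $f$ and its child $g$. The first deactivates $[\max\{\omega(v),L(g)\},L(f))$ and sends it to $v''$. The second activates $[\max\{\omega(v''),L(g)\},L(f))$. In between, no leg is crossed, and all faces visited have height at most $L(g)$. Thus the levels from $L(g)$ upward are untouched. Also, every tree edge traversed has $\lambda\le L(g)$, so $\max\{\omega,L(g)\}$ stays constant. The two intervals are therefore equal and have equal contents. This proves conservation.

For an Eulerian instance, take $\chi$ from Claim~\ref{clm:parity} with $\chi(K)=0$. Then $B(a)\equiv\chi(a)$ and $L(f)\equiv\chi(f)$ modulo $2$. So all $\lambda(e)$ are integers, and labels only ever change at integer levels.
\end{proof}

The next lemma is the heart of the one-hole analysis.

\begin{lemma}\label{lem:fail}
If the tour fails at $e^*$ and $\rho=h(g_{e^*})$, then $D(a,\rho)<\delta(a,\rho)$ for some gap $a$.
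\end{lemma}
\begin{proof}
Assume that $D(a,\rho)\ge\delta(a,\rho)$ for all gaps $a$. Call commodity $i$ \emph{early} if $r_i\le\rho$, and let $\mu(\theta)$ be the current measure of the levels below $\theta$ with early labels. Define
\[
\sigma(f)=\tfrac12\big(L(f)+D(f,\rho)-B(\rho)\big)\ \ge\ 0 .
\]
Note that $\sigma(f)=0$ if $h(f)=\rho$. Across an edge $e$ between faces $f$ and $g$, both $L$ and $D(\cdot,\rho)$ change by at most $c(e)$. Hence $\sigma$ does not increase from parent to child in $F$, nor along a shortest path towards $\rho$, and
\begin{equation}\label{eq:sigma}
\sigma(f)-\sigma(g)\le\tfrac12\big(L(f)-L(g)+c(e)\big).
\end{equation}
After sorting at position $(v,f)$, the early active labels lie at the top of the active interval. So
\begin{equation}\label{eq:sorted}
\mu(\theta)\le\max\big\{\mu(\omega(v)),\ \mu(L(f))-(L(f)-\theta)\big\}\qquad\text{for }\theta\le L(f).
\end{equation}
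We prove three statements by induction over the positions $(v,f)$ reached from the first step until the failure. All these positions have $h(f)\le\rho$.
\begin{enumerate}
\item[(A)] $\mu(\omega(v))\le\sigma(g)$ for every face $g$ incident to $v$.
\item[(B)] $\mu(L(f))\le\sigma(f)$.
\item[(C)] If the next step goes down $e$, then $\mu(\lambda(e))\le\min\{\sigma(f_e),\sigma(g_e)\}$.
\end{enumerate}

\emph{Proof of (A).} We may assume $\omega(v)>0$, so $\omega(v)=\lambda(e)$ for an edge $e$ on the root path of $v$. The levels below $\lambda(e)$ are as they were when the tour went down $e$. If $h(g_e)\ge\rho$, none of them is early, because the tour did not fail at $e$. So suppose $h(g_e)<\rho$. By (C) for $e$, it suffices to show $\sigma(g)\ge\min\{\sigma(f_e),\sigma(g_e)\}$.

Let $U$ be the set of faces that the complete tour visits while below $e$. These are the faces incident to a vertex of the subtree under $e$. Then $g\in U$ and $\rho\notin U$. Consider a face $u\in U$ that is not on the root path in $F$ of $f_e$ or of $g_e$. As the traversal of $F$ is depth-first, all visits to $u$ occur below $e$. So all vertices of $G$ on $u$ lie in the subtree under $e$, and all neighbors of $u$ in $\Gamma$ lie in $U$. Consequently, a shortest path from $g$ to $\rho$ contains a face $u$ on one of the two root paths. Then $\sigma(g)\ge\sigma(u)\ge\min\{\sigma(f_e),\sigma(g_e)\}$.

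\emph{Proof of (B).} If $f$ is a gap $a$, then $\mu(L(a))$ is the demand that covers $a$ but not $\rho$. This equals $\frac12(B(a)-B(\rho)+\delta(a,\rho))$, which is at most $\sigma(a)$ by assumption. Otherwise, let $(v_0,f_0)$ be the position just before the first visit to $f$. Then $f_0$ is the parent of $f$, and $f$ is incident to $v_0$. Since that position, no leg has been crossed and only levels below $L(f)$ have been sorted, so $\mu(L(f))$ has not changed. Applying \eqref{eq:sorted}, (A) and (B) at $(v_0,f_0)$ gives
\[
\mu(L(f))\le\max\{\sigma(f),\ \sigma(f_0)-(L(f_0)-L(f))\},
\]
and the right side is $\sigma(f)$ by \eqref{eq:sigma}.

\emph{Proof of (C).} Here $f=f_e$. Apply \eqref{eq:sorted} with $\theta=\lambda(e)$. The first term is at most $\min\{\sigma(f_e),\sigma(g_e)\}$ by (A). The second is at most $\sigma(f_e)-(L(f_e)-\lambda(e))$ by (B). This is at most $\sigma(f_e)$, and by \eqref{eq:sigma} it is at most $\sigma(g_e)$.

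Finally, (C) for $e^*$ gives $\mu(\lambda(e^*))\le\sigma(g_{e^*})=0$. So the tour does not fail at $e^*$, a contradiction.
\end{proof}

Together with Claim~\ref{clm:cut}, these lemmas give the following.

\begin{corollary}\label{cor:one}
Algorithm~\ref{alg:one} returns a multiflow if $D(a,a')\ge\delta(a,a')$ for all gaps $a,a'$, and an overloaded cut otherwise.
\end{corollary}

\paragraph{Correctness for Two Holes.} We first establish the Monge inequality for $W$. The graph $\Gamma$ is drawn in an annulus bounded by the two cycles of gaps. Let $P$ be a shortest path between these cycles that meets them only at its ends, and give both ends index $0$. Cut the annulus along $P$, and glue infinitely many copies into a strip. The gaps of holes 1 and 2 lift to vertices $x\in\mathbb Z$ and $y\in\mathbb Z$ on the two sides of the strip. The path $P$ lifts to shortest paths $P_j$ from $x=jK$ to $y=jK'$.

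Let $\tD(x,y)$ be distance in the strip. Then $\tD(x,y)\ge D(x,y)$ and $\tD(x+K,y+K')=\tD(x,y)$. The array $\tD$ is Monge, since for $x\le x'$ and $y\le y'$ every $x$-to-$y'$ path meets every $x'$-to-$y$ path.

Call $x$ and $y$ \emph{near} if $|x/K-y/K'|\le2$. For every $x$, every gap $b$ of hole 2 has a lift $y$ near $x$ with $\tD(x,y)=D(x,b)$. Indeed, some shortest path between these gaps meets $P$ in at most one subpath. Its lift meets at most one $P_j$, so it stays between $P_{j-1}$ and $P_{j+1}$ for some $j$.

We lift the demands as well. For a commodity $i$ of hole 1, let $\nu_i:\mathbb Z\to\mathbb Z$ increase by one at each lifted leg of $i$ and be constant otherwise. Put
\[
\td_1(x,x')=\sum_i d_i\big(1-|\nu_i(x')-\nu_i(x)-1|\big).
\]
Comparing terms shows that $\td_1\le\delta_1$, with equality when $x\le x'\le x+K$. The array $-\td_1$ is Monge, because each $\nu_i$ is non-decreasing and the absolute value is convex. Define $\td_2$ in the same way for hole 2. Then
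\[
\Psi(x,x',y,y')=\tD(x,y)+\tD(x',y')-\td_2(y,y')
\]
is submodular on $\mathbb Z^4$, and $\Psi(x,x',y,y')\ge W(x,x')$.

\begin{lemma}\label{lem:lift}
If $x\le x'\le x+K$, then $\Psi(x,x',y,y')=W(x,x')$ for some $y$ near $x$ and $y'$ near $x'$. Moreover, for $x\le u\le v\le x'\le x+K$,
\begin{equation}\label{eq:monge}
W(x,v)+W(u,x')\le W(x,x')+W(u,v),
\end{equation}
and the same inequality holds for $-\delta_1$.
\end{lemma}
\begin{proof}
Take gaps $b,b'$ attaining $W(x,x')$. Lift them to $y$ near $x$ and $y'$ near $x'$, preserving the two distances. If $y'<y$, exchange $y$ and $y'$. If $y'>y+K'$, make the same exchange between the pairs $(x',y')$ and $(x+K,y+K')$; that is, replace $(y,y')$ by $(y'-K',y+K')$. Either operation preserves nearness and the unordered pair $\{b,b'\}$. It does not increase $\tD(x,y)+\tD(x',y')$, as $\tD$ is Monge, and it decreases the integer $|2(y'-y)-K'|$. So we eventually reach $y\le y'\le y+K'$, where $\td_2(y,y')=\delta_2(b,b')$. This proves the first statement.

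For \eqref{eq:monge}, take tuples attaining $W(x,x')$ and $W(u,v)$. Their coordinatewise minimum and maximum start with $(x,v)$ and $(u,x')$, so the inequality follows from submodularity and $\Psi\ge W$. Finally, $\delta_1=\td_1$ on all four pairs in \eqref{eq:monge}.
\end{proof}

\begin{lemma}\label{lem:radii}
If $\eta\ge0$, then $p$ is well defined on the gaps, and $p,q$ satisfy \eqref{eq:radii}. For an Eulerian instance they are integral, and $\chi$ can be chosen so that $p\equiv\chi$ and $q\equiv\chi$ modulo $2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lift}, $W$ and $-\delta_1$ are Monge on $I\times J$. So $W(x,x')-\delta_1(u,x')$ is submodular in $(x,u,x')$, and its minimum $C(x,u)$ over $x'$ is Monge. In other words, $C(x,z-1)-C(x,z)$ is non-decreasing in $x$. It is thus at least $\alpha(z)-\alpha(z-1)$ when $x\ge z$, and at most that when $x\le z$. Summing over the $z$ between $u$ and $x$ gives, for either order of $u,x\in I$,
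\[
\alpha(x)-\alpha(u)\le C(x,u)-C(x,x).
\]
We have $C(x,x)\ge\eta$, and $C(x,u)\le W(x,x')-\delta_1(u,x')$ for all $x'\in J$. By the definition of $\beta$, it follows that
\begin{equation}\label{eq:sandwich}
\delta_1(x,x')\le\alpha(x)+\beta(x')\le W(x,x')-\eta\qquad(x\in I,\ x'\in J).
\end{equation}
The pairs $(x_0,x_1)$ and $(x_1,x_0+K)$ represent the same two gaps, and for them the outer terms of \eqref{eq:sandwich} are equal. As $\alpha(x_0)=0$, we get $\beta(x_1)=\alpha(x_1)+2\tau$. So the two definitions of $p$ agree at gap $x_1$. At gap $x_0$, both give $\tau$.

We now show that $\delta_1(u,v)\le p(u)+p(v)\le W(u,v)-\eta$ for all gaps $u,v$. By \eqref{eq:sandwich}, this holds when one gap is in $I$ and the other in $J$. That includes every pair containing gap $x_0$ or gap $x_1$, since these belong to both arcs. For $u\le v$ in $I$, inequality \eqref{eq:monge} with $(x,x')=(x_0,x_1)$ yields
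\[
W(u,v)-\eta\ge\big(p(x_0)+p(v)\big)+\big(p(u)+p(x_1)\big)-\big(p(x_0)+p(x_1)\big)=p(u)+p(v).
\]
The inequality for $-\delta_1$ yields $\delta_1(u,v)\le p(u)+p(v)$ in the same way. For $u\le v$ in $J$, use $(x,x')=(x_1,x_0+K)$.

The third condition of \eqref{eq:radii} holds by the definition of $q$. For the second, let $a,a'$ attain $q(b),q(b')$. Then
\[
q(b)+q(b')\ge W(a,a')+\delta_2(b,b')-p(a)-p(a')\ge\delta_2(b,b').
\]

In the Eulerian case, each of $\delta_1$, $W$ and $C$ is congruent modulo $2$ to the sum of $\chi$ over its two arguments. Hence $\alpha$ and $\beta$ are congruent to $\chi+\chi(x_0)$. In particular, $\beta(x_0+K)$ is even, so $\tau$ is an integer and $p\equiv\chi+\chi(x_0)+\tau$. Adding a constant to $\chi$ gives $p\equiv\chi$, and then $q\equiv\chi$ as well.
\end{proof}

\begin{lemma}\label{lem:split}
If Algorithm~\ref{alg:two} reaches Line~\ref{ln:final}, then $c_1+c_2\le c$, and both calls in that line return multiflows. If the input is Eulerian, so are the instances of both calls.
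\end{lemma}
\begin{proof}
Suppose $H_1(f)>0$ and $H_2(g)>0$, attained by gaps $a$ and $b$. By \eqref{eq:radii},
\[
H_1(f)+H_2(g)\le D(a,b)-D(a,f)-D(g,b)\le D(f,g).
\]
In particular, $H_1$ and $H_2$ are never positive on the same face. So if $c_1(e)$ and $c_2(e)$ are both positive, then $H_1$ is positive on only one side $f$ of $e$, and $H_2$ only on the other side $g$. Then $c_1(e)+c_2(e)\le H_1(f)+H_2(g)\le c(e)$. On all other edges, $c_1+c_2\le c$ is immediate.

The rest of the proof uses only the conclusions of Lemma~\ref{lem:radii}, which are symmetric in the holes, so we treat $j=1$. Consider a path in $\Gamma$ between gaps $a,a'$ of hole 1. We claim that its $c_1$-length is at least $\delta_1(a,a')$. If $c_1=c$ along the path, this holds because Line~\ref{ln:alone} found no cut: the dual graph of that call is $\Gamma$ with the legs of hole 2 contracted. Otherwise the path has an edge, from $f$ to $g$, of $c_1$-length $H_1(f)+H_1(g)$. Since $H_1$ changes by at most $c_1(e)$ across any edge $e$, the $c_1$-length of the path is at least
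\[
\big(H_1(a)-H_1(f)\big)+\big(H_1(f)+H_1(g)\big)+\big(H_1(a')-H_1(g)\big)\ge p(a)+p(a')\ge\delta_1(a,a').
\]
This proves the claim. Applied to a single leg of hole 1, it shows that $c_1=c$ on that leg. Taking $b=b'$ in \eqref{eq:radii} gives $q\ge0$, so $H_1$ vanishes on the gaps of hole 2, and $c_1$ vanishes on its legs. Therefore the $c_1$-distances in $\Gamma$ are exactly the dual distances of the call for $j=1$. By Corollary~\ref{cor:one}, that call returns a multiflow.

In the Eulerian case, $H_1$ is integral, and $H_1(f)\equiv\chi(f)$ whenever $H_1(f)>0$. We check that $c_1(e)\equiv H_1(f)+H_1(g)$ for every edge $e$ between faces $f$ and $g$. This is clear unless $c_1(e)=c(e)<H_1(f)+H_1(g)$. In that case both values of $H_1$ are positive, because they differ by at most $c(e)$, and the congruence follows from Claim~\ref{clm:parity}. Summing it around a vertex of $G$, legs included, shows that the vertex is even.
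\end{proof}

\paragraph{Bounding Time and Space.} For one hole, we use the folklore technique of merging binary tries; see, for example, \cite{Kar16}.

\begin{lemma}\label{lem:tries}
Algorithm~\ref{alg:one} can be implemented in $O(N\log k)$ time and space, with the query bounds of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
By (T1), the forest, the tour and any overloaded cut are found in $O(N)$ time. Order the commodities by $r_i$, as the leaves of a fixed binary tree of depth $\lceil\log k\rceil$. We represent the contents of an interval by a \emph{trie}: the subtree spanned by the root and the commodities present, in which each node stores the total amount below it.

We keep one trie for the active levels, and one for each interval that is waiting to be reactivated, as in the proof of Lemma~\ref{lem:flow}. Call these tries \emph{live}. Sorting is implicit in this representation. Each step either splits a prescribed amount off one end of the active trie, or merges another trie into it. For Line~\ref{ln:test}, it suffices to inspect the first leaf of the trie split off for $[\omega(v),\omega(v'))$. The lower levels were already tested at an edge $e'$ above $e$, and $h(g_{e'})\ge h(g_e)$.

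A split copies one root-to-leaf path, possibly dividing the amount at the leaf. It takes $O(\log k)$ time and increases the total size of the live tries by $O(\log k)$. The same holds for creating the trie of a new commodity. A merge recurses only into nodes present in both tries, and creates one new node for each. Up to an additive constant, its time is proportional to the decrease in the total size of the live tries. Hence the $O(N)$ steps take $O(N\log k)$ time in all.

No node is ever modified. So each edge can keep pointers to the at most two tries sent along it, and a query is a search in these tries. For listing, each node stores on creation a pointer to its nearest descendant, possibly itself, that is a leaf or has two children.
\end{proof}

\begin{lemma}\label{lem:search}
Lines~\ref{ln:min}, \ref{ln:alpha} and~\ref{ln:beta} of Algorithm~\ref{alg:two} take $O(N\log k+k\log^2k)$ time and $O(N\log k)$ space.
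\end{lemma}
\begin{proof}
We only use arguments $x,x'\in[0,2K]$ and $y,y'\in[-2K',4K']$. This includes every $y$ near such an $x$. As the $P_j$ are shortest paths, the part of the strip between $P_{-2}$ and $P_4$ preserves distances, and it has size $O(N)$. Add a very long edge from $x=0$ to $x=2K$ outside the strip, which creates a facial cycle on the vertices $0,\dots,2K$. By (T2), after $O(N\log k)$ preprocessing we can evaluate $\tD$ in $O(\log k)$ time.

The same bounds hold for $\td_1$, and likewise for $\td_2$. If $x\le x'\le x+K$, then $\td_1(x,x')=\delta_1(x,x')$ is a sum of $O(1)$ rectangle sums over the points $(l_i,r_i)$ with weights $d_i$. A persistent segment tree answers these \cite{DSST89}. If $x'<x$, the value is minus the total capacity of the lifted legs between $x'$ and $x$. If $x'>x+K$, we use the identity $\td_1(x,x')=\td_1(x',x+K)$.

For $\epsilon\in\{0,1\}$, the function $\Phi_\epsilon=\Psi(x,x',y,y')-\td_1(x-\epsilon,x')$ is submodular. Given an interval of values $x$ and a box of values $z=(x',y,y')$, we find a minimizer of $\Phi_\epsilon(x,\cdot)$ over the box for every $x$, as follows. Take the middle $x$. One call to SMAWK minimizes over $y$ for every $y'$, a second minimizes over $y'$ for every $x'$, and a scan minimizes over $x'$. The number of evaluations is linear in the sum of the side lengths of the box. Let $z^*$ be the minimizer found. For $u<x$ and any $z$ in the box,
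\[
\Phi_\epsilon(u,z\wedge z^*)\le\Phi_\epsilon(u,z)+\Phi_\epsilon(x,z^*)-\Phi_\epsilon(x,z\vee z^*)\le\Phi_\epsilon(u,z).
\]
So we may recurse on the values $u<x$ with the sub-box $z\le z^*$, and symmetrically on $u>x$ with $z\ge z^*$. In each coordinate, the boxes at one recursion level overlap only in endpoints. A level therefore uses $O(k)$ evaluations, and the whole search takes $O(k\log^2k)$ time.

For Line~\ref{ln:min}, we minimize $\Phi_0$ over the full ranges. We have $\Phi_0\ge W-\delta_1$ everywhere, and by Lemma~\ref{lem:lift} equality is attained for every pair of gaps. So the minimum is $\eta$. A minimizer projects to the gaps $x_0,x_1$ and to gaps $b,b'$ attaining $W(x_0,x_1)$, as needed for Claim~\ref{clm:cut}. For Line~\ref{ln:alpha}, we restrict to $x,x-\epsilon\in I$ and $x'\in J$. The minimum for $x$ is then $C(x,x-\epsilon)$, again by Lemma~\ref{lem:lift}. Line~\ref{ln:beta} is one call to SMAWK.
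\end{proof}

The rest of Algorithm~\ref{alg:two} consists of $O(1)$ uses of (T1) and four calls to Algorithm~\ref{alg:one}. This completes the proof of Theorem~\ref{thm:main}.

\section{Odd Vertices on the Hole}

\begin{theorem}\label{thm:odd}
Consider a one-hole instance with integral capacities and demands, in which all odd vertices lie on the hole. In $O(N\log^2N)$ time, we can find an integral multiflow, represented as in Theorem~\ref{thm:main}, or decide that none exists.
\end{theorem}

Following Frank \cite{Fra85} and Becker and Mehlhorn \cite{BM86}, we pair up the odd vertices by extra unit commodities, working outward from cuts with no spare capacity. The pairing rule is essentially theirs. What is new is the fast search for these cuts.

Attach an extra leg of capacity 1, called a \emph{marker}, to each odd vertex. Number all legs and gaps $1,\dots,K$ as in Section~\ref{sec:alg}. A matching $M$ of markers defines unit commodities. Let $\delta_M$ be their contribution to the demand between gaps, and put $S=D-\delta$ and $S_M=S-\delta_M$. By Claim~\ref{clm:parity}, $D(x,y)$ has the parity of the total capacity of the legs between $x$ and $y$. Hence $S_M(x,y)$ has the parity of the number of unmatched markers between them.

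Call a perfect matching $M$ \emph{good} if $S_M\ge0$. A good matching gives a feasible Eulerian instance by Corollary~\ref{cor:one}, and hence an integral multiflow. Conversely, the capacity left unused by an integral multiflow has odd degree exactly at the odd vertices. It therefore contains paths pairing them up, and this pairing is good.

\paragraph{The Sweep.} The unmatched markers divide the sequence of gaps $1,\dots,K$ into \emph{blocks}. Start with $M=\emptyset$ and visit the gaps in order. The \emph{current block} is the one containing the gap being visited. Repeat the following as long as some visited gap $y$ of the current block and some gap $x$ of an earlier block have $S_M(x,y)\le0$. Let $Z$ be the set of unmatched markers between $x$ and $y$, and match the first with the second, the third with the fourth, and so on. After the last gap, treat the set $Z$ of all remaining markers in the same way. If $|Z|$ is ever odd, report that there is no solution. Otherwise, run Algorithm~\ref{alg:one} on the resulting Eulerian instance.

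\begin{lemma}
If $M$ extends to a good matching before a set $Z$ is matched, then $|Z|$ is even, and $M$ still extends to a good matching afterwards.
\end{lemma}
\begin{proof}
Let $M^*\supseteq M$ be good. It matches $Z$ to itself, either because $\delta_{M^*\setminus M}(x,y)\le S_M(x,y)\le0$, or because $Z$ contains all remaining markers. Replace its pairs in $Z$ by the consecutive pairs, and consider two gaps $u<u'$. The old and the new pairs contribute the same parity to the demand between $u$ and $u'$, and the new ones contribute at most 2. So the demand can increase only if the new contribution is 2.

In that case, $u$ and $u'$ lie in different blocks, each covered by a new pair. The unmatched markers between them are even in number and all lie in $Z$. The new slack is therefore $S_M(u,u')-2$, and $S_M(u,u')$ is even. It remains to see that $S_M(u,u')>0$. By induction, the sweep keeps $S_M$ positive between distinct blocks preceding the current one, since later pairs lie entirely to their right. After the last gap, the same holds for all blocks. This covers $u$ and $u'$.
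\end{proof}

\paragraph{Finding the Cuts.} By (T2) and rectangle sums, an entry of $S$ takes $O(\log N)$ time after $O(N\log N)$ preprocessing. For $1<x<y$, call $(x,y)$ a \emph{breakpoint} if
\[
S(x,y)-S(x,y-1)\ne S(x-1,y)-S(x-1,y-1).
\]

\begin{claim}\label{clm:break}
There are $O(N)$ breakpoints, and they can be listed in $O(N\log^2N)$ time.
\end{claim}
\begin{proof}
Fix $y$ and let $x$ range over $1,\dots,y-1$. The difference $\delta(x,y)-\delta(x,y-1)$ changes at most once, namely at the partner of leg $y$. The difference $D(x,y)-D(x,y-1)$ is non-decreasing, because paths from $x-1$ to $y-1$ and from $x$ to $y$ must meet. It is also constant on each component of $T_y\cap T_{y-1}$, for the trees in (T3). So it changes at most $|T_y\setminus T_{y-1}|$ times. Each change is found by a binary search.
\end{proof}

\begin{lemma}
The sweep can be implemented in $O(N\log^2N)$ time.
\end{lemma}
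\begin{proof}
Let $\dep(x)$ be the number of pairs of $M$ covering gap $x$; we maintain it in a segment tree. A new pair covers exactly one of the old blocks. Thus, for $x$ and $y$ in different blocks,
\[
S_M(x,y)=S(x,y)-\dep(x)-\dep(y),
\]
and differences of $\dep$ within a block never change.

When the sweep reaches $y$, we record the row $R_y(x)=S(x,y)-\dep(x)$, for $x\le y$, as a version of a persistent segment tree with range addition and range minimum. There are $O(1)$ updates for each gap, breakpoint and pair of $M$, so this takes $O(N\log N)$ time. Any later change of $\dep(x)$ merges the blocks of $x$ and $y$. So $R_y(x)$ stays up to date as long as $x$ lies in an earlier block than $y$.

Let $Q$ be a dyadic interval of visited gaps inside one block, with first gap $y_0$. Divide $\{1,\dots,y_0-1\}$ into \emph{pieces}, by cutting before $x$ for each breakpoint $(x,y)$ with $y\in Q$. For $y\in Q$, the difference $S(x,y)-S(x,y_0)$ is constant on each piece. Hence each piece $\pi$ has one gap $y_\pi\in Q$ that minimizes $S(x,y)-\dep(y)$ for all $x\in\pi$, now and later. The pieces of $Q$ refine those of its two halves, so $y_\pi$ is found by comparing two candidates. We store $y_\pi$, the key
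\[
\min_{x\in\pi}R_{y_\pi}(x)-\big(\dep(y_\pi)-\dep(y_0)\big),
\]
and the prefix minima of the keys, with their minimizers. We build this table recursively when $Q$ is first needed. By Claim~\ref{clm:break}, all tables together have $O(N\log N)$ pieces, each costing $O(\log N)$ time.

To minimize $S_M$ between the current block and the earlier ones, split the visited part of the current block into $O(\log N)$ dyadic intervals $Q$. For each $Q$, the earlier blocks consist of a prefix of its pieces and at most one partial piece $\pi$. The prefix contributes its smallest key minus $\dep(y_0)$. The partial piece needs one range minimum in $R_{y_\pi}$. A search thus takes $O(\log^2N)$ time. Every search is followed by a merge of blocks or by a move to the next gap, so there are $O(N)$ searches.
\end{proof}

The two lemmas and Theorem~\ref{thm:main} prove Theorem~\ref{thm:odd}.

\appendix
\section{Cuts and parity in the dual}\label{app}

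\begin{proof}[Proof of Claim~\ref{clm:cut}]
Let $Z$ be the edge set of a shortest $a$-to-$a'$ path in the first case. In the second case, let it be the symmetric difference of shortest $a$-to-$b$ and $a'$-to-$b'$ paths. Let $Y$ consist of the legs between $a$ and $a'$ and, in the second case, those between $b$ and $b'$. Let $\Delta$ be the total demand of the commodities with exactly one leg in $Y$. By assumption, $c(Z)<\Delta$.

The symmetric difference of $Z$ and $Y$ has even degrees in $\Gamma$, so it is the edge set of a cut of $G^+$. Let $X$ be one side of this cut, restricted to $V$, and let $\ell$ be the total capacity of the legs in $Z$. The edges of $G$ leaving $X$ lie in $Z$, so their capacity is at most $c(Z)-\ell$. A commodity with exactly one leg in $Y$ and none in $Z$ has exactly one leg in the cut, so $X$ separates its terminals. Hence $X$ separates demand at least $\Delta-\ell$, and is overloaded. By (T1), all of this takes $O(N)$ time.
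\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:parity}]
The facial walks of $\Gamma$ correspond to the vertices of $G^+$, so they have even length. They generate the cycle space, so all closed walks have even length. Let $\chi(f)$ be the parity of the length of any walk from a fixed face to $f$. For the last statement, walk from $a$ to $a'$ across the legs between them. A commodity with both legs on this walk contributes $2d_i$, so the length of the walk is congruent to $\delta_j(a,a')$.
\end{proof}

\end{document}
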